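\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exem}[thm]{Example}

\begin{document}

\title{Clifford Theorem for real algebraic curves:\\ real points and topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A special linear system of dimension $r$ on a smooth real curve contains a divisor with $r$ pairs of conjugate non-real points, except that one pair may be lacking on a separating curve. This strengthens the real Clifford inequalities of Huisman and Monnier, and is optimal for every topological type and every $r$. We also compute the largest dimension of a real linear system for every topological type and every degree.
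\end{abstract}

\section*{Introduction}

Throughout, $X$ is a smooth projective geometrically integral curve over $\RR$, of genus $g$, and $X(\RR)$ has $s\geq1$ connected components. The curve is \emph{separating} if $X(\CC)\setminus X(\RR)$ is disconnected. Its \emph{topological type} records $g$, $s$ and whether it is separating. A \emph{non-real point} is a closed point of degree $2$, that is, a pair of conjugate complex points. Points of divisors are always counted with multiplicity, and $[a]$ is the integer part of $a$.

For a divisor $D$ of degree $d$, let $\delta(D)$ and $\beta(D)$ be the numbers of components of $X(\RR)$ on which $D$ has odd and even degree. They depend only on the class of $D$ \cite[Lem.~4.1]{GH}. Suppose that $D$ is effective and special. For $s\geq g$, Huisman \cite{Hu} improved Clifford's inequality to
\[ \dim|D|\leq\tfrac12(d-\delta(D)). \tag{Clif 1}\]
Monnier \cite[Th.~A]{Mo1} proved that, on any real curve, $D$ satisfies (Clif 1) or
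\[ \dim|D|\leq\tfrac12(d-\beta(D)). \tag{Clif 2}\]
He later studied the divisors violating (Clif 1). He showed that they have $\delta(D)=s$ and exceed the bound by exactly one in several cases, for instance when their moving part is not simple \cite{Mo2}, or when $X$ and $X_\CC$ have the same gonality $\leq4$ \cite{Mo3}.

These inequalities see the real points of a divisor only through parities. When $\delta(D)\leq1$, (Clif 1) is just the complex inequality. We give two improvements which have content for every value of $\delta(D)$.

The first one counts the real points themselves. For a real linear system $\Lambda\subseteq|D|$, complete or not, let $\nu(\Lambda)$ be the least number of real points of a divisor of $\Lambda$. We have $\nu(\Lambda)\geq\delta(D)$, and the difference can be arbitrarily large (Example \ref{sturm}). We call $\Lambda$ special if $D$ is special.

\begin{thmA}
Let $\Lambda$ be a special linear system of degree $d$ and dimension $r$. Then either
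\[ r\leq\tfrac12(d-\nu(\Lambda)), \]
or $X$ is separating, $r$ is odd, $r\leq g-s$ and
\[ r=\tfrac12(d-\nu(\Lambda))+1. \]
This is optimal for every topological type with $g\geq2$ and every $r\leq g-1$.
\end{thmA}

So some divisor of $\Lambda$ has at least $r$ non-real points, or $r-1$ in the exceptional case, whereas linear algebra provides only $[r/2]$. Theorem A implies the theorems of Huisman and Monnier (Corollary \ref{parity}). It comes from an inequality valid for all linear systems (Theorem \ref{main}).

The second improvement is the exact form of Clifford's bound in each topological type. By Riemann--Roch it is enough to treat the degrees $d\leq g-1$.

\begin{thmB}
Fix a topological type with $g\geq2$, and let $0\leq d\leq g-1$. Let $R$ be the largest dimension of a real linear system of degree $d$ on a curve of this type. If the type is non-separating, then $R=[d/2]$. If it is separating, put
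\[ h=\min\Big\{\Big[\frac{s-1}2\Big],\ \frac{g+1-s}2\Big\}. \]
Then
\[ R=\begin{cases}\max\{[d/2]-h,\ [d/3]\}&\text{if } d\leq g-2,\\[2pt]
\max\{[d/2]-h,\ [g/3]\}&\text{if } d=g-1.\end{cases} \]
\end{thmB}

Thus, on a separating curve with $s$ roughly between $g/3$ and $2g/3$, Clifford's factor $\frac12$ becomes $\frac13$ in the whole range $d\leq g-1$.

Theorem A is proved with the Borsuk--Ulam theorem. The idea that Clifford's bound is topological appears in Kallel \cite{Ka} and Kallel--Salvatore \cite[\S5]{KS}, who derive it, and a non-orientable analogue, from the cohomology of symmetric products of closed surfaces. Lemma \ref{low} is a counterpart of their statements, while Lemma \ref{high} builds on Huisman's parity count. Systems of dimension $2k+1$ whose divisors have at most $k$ non-real points were studied by Kummer and Sinn \cite{KuS}. The upper bound in Theorem B starts from the classical alternative between Castelnuovo's bound and double coverings, which is also the tool of \cite{Mo1}.

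\section{Preliminaries}

We refer to \cite{ACGH} for special divisors and to \cite{AG,GH} for real curves. The canonical class $K$ has even degree on every component of $X(\RR)$. If $D$ is special, then $K-D$ is equivalent to an effective divisor with $\delta(D)$ odd components, so
\begin{equation}\label{special}
d+\delta(D)\leq2g-2.
\end{equation}

Put $n=g+1-s$. If $X$ is separating, $X(\CC)\setminus X(\RR)$ consists of two conjugate halves $X^+$ and $X^-$, each of genus $p=n/2$. Hence $X^+$ contains $p$ disjoint compact one-holed tori. We call their interiors \emph{handles}.

If $X$ is non-separating, the quotient of $X(\CC)$ by conjugation is a sphere with $s$ holes and $n$ cross-caps. Its interior contains $n$ disjoint one-sided loops and has $X(\CC)\setminus X(\RR)$ as orientation covering. These loops lift to paths $\alpha_1,\dots,\alpha_n$ in $X(\CC)\setminus X(\RR)$, each joining a point to its conjugate.

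We shall construct curves by doubling. Let $\Sigma$ be a compact connected bordered Riemann surface of genus $p$ with $s$ boundary circles. Its double is a separating curve $X$ of genus $2p+s-1$ with $s$ real components. If $Y$ is a real curve, a non-constant holomorphic map $\Sigma\to Y(\CC)$ sending $\partial\Sigma$ into $Y(\RR)$ extends by reflection to a real morphism $X\to Y$.

Finally, we need a version of Krasnosel'skii's genus. Let $S$ be the unit sphere of a Euclidean space of dimension $r+1$. For $A=-A\subseteq S$, let $\gamma(A)$ be the least $N\geq0$ such that some odd continuous map $S\to\RR^N$ has no zero on $A$. Clearly $\gamma$ is monotone, and
\begin{equation}\label{BU}
\gamma(A\cup B)\leq\gamma(A)+\gamma(B),\qquad \gamma(S)=r+1,
\end{equation}
the equality being the Borsuk--Ulam theorem.

If $A$ is locally closed, then to prove $\gamma(A)\leq N$ it suffices to give an odd continuous map $\psi:A\to\RR^N\setminus\{0\}$. Indeed, $A$ is closed in the symmetric open set $U=S\setminus(\bar A\setminus A)$. Extend $\psi/|\psi|$ to a bounded continuous map on $U$ by Tietze's theorem, and take its odd part. If $U\neq S$, multiply by the distance to $S\setminus U$ and extend by zero.

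\section{Clifford inequalities counting the real points}

Let $\Lambda=\PP(V)$, where $V\subseteq H^0(X,\mathcal O(D))$ is a real subspace of dimension $r+1$, and let $S$ be the unit sphere of $V$ for some scalar product. We write $\delta=\delta(D)$ and $\beta=\beta(D)$. The divisor of $v\in S$ depends continuously on $v$. Let $S_j$ (resp. $S_{\leq j}$) be the set of $v\in S$ whose divisor has exactly (resp. at most) $j$ non-real points. The sets $S_{\leq j}$ are closed, so the sets $S_j$ are locally closed. We estimate their genus in four lemmas.

\begin{lem}\label{path}
Let $\alpha:[0,1]\to X(\CC)$ join a point to its conjugate, and let $U\subseteq S$ be the open set of sections without zero on $\alpha$. Then $\gamma(U)\leq1$.
\end{lem}

\begin{proof}
We may assume that $U$ contains some $v_0$. For $v\in U$, let $\theta:[0,1]\to\RR$ be a continuous argument of $v/v_0$ along $\alpha$. Since $v/v_0$ is a real rational function, $\theta(0)+\theta(1)\in2\pi\ZZ$. Therefore
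\[ \psi(v)=\cos\tfrac12(\theta(0)+\theta(1))\in\{1,-1\}. \]
This number does not depend on the choice of $\theta$ and is continuous in $v$. Replacing $v$ by $-v$ replaces $\theta$ by $\theta+\pi$, so $\psi$ is odd.
\end{proof}

\begin{lem}\label{handle}
Let $H$ be a handle, and let $U\subseteq S$ be the closed set of sections with at most one zero in $H$. Then $\gamma(U)\leq2$.
\end{lem}

\begin{proof}
By (\ref{BU}) we may assume $r\geq2$, so that $S$ is simply connected. Let $T=\CC/\ZZ[i]$ and $o\in H$. Choose an orientation preserving diffeomorphism $\chi:H\to T\setminus\{0\}$. After modifying it in a small disc, we may assume that it is holomorphic near $o$. Extended by $0$ outside $H$, it is a continuous map $X(\CC)\to T$. Hence
\[ a(v)=\sum_{x\in X(\CC)}\operatorname{ord}_x(v)\,\chi(x)\in T \]
is continuous and even in $v$. Lift it to $\tilde a:S\to\CC$. The function $\tilde a(v)-\tilde a(-v)$ takes its values in $\ZZ[i]$, so it is constant. It is also odd, so it is zero. Thus $\tilde a$ is even.

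Let $b\in\CC$ be a lift of $\chi(o)$, and let $\sigma$ be the Weierstrass sigma function, which is entire with simple zeros exactly on $\ZZ[i]$. Near $o$, trivialize $\mathcal O(D)$ holomorphically and use the coordinate $z=\chi-\chi(o)$. For $v\in U$, we have $a(v)=\chi(o)$ if and only if $v(o)=0$, and then $v'(o)\neq0$. So
\[ \psi(v)=\begin{cases} v(o)/\sigma(\tilde a(v)-b)&\text{if } v(o)\neq0,\\
-v'(o)/\sigma'(\tilde a(v)-b)&\text{if } v(o)=0\end{cases} \]
defines an odd map $U\to\CC\setminus\{0\}$.

Continuity has to be checked only at a section $v_0\in U$ vanishing at $o$. For $v$ close to $v_0$ we can write $v=(z-\tau(v))u_v(z)$ near $o$, where $\tau(v)$ and $u_v(0)\neq0$ are continuous in $v$ and $\tau(v_0)=0$. If moreover $v\in U$, then $v$ has no other zero in $H$. Hence $\tilde a(v)-b=\lambda+\tau(v)$, where $\lambda=\tilde a(v_0)-b\in\ZZ[i]$. It follows that
\[ \psi(v)=-u_v(0)\,\Phi(\tau(v)),\qquad \Phi(z)=z/\sigma(\lambda+z), \]
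and $\Phi$ is holomorphic at $0$.
\end{proof}

These two lemmas control the sections with few non-real zeros.

\begin{lem}\label{low}
\begin{enumerate}
\item[(i)] Let $0\leq j<g-s$. Then $\gamma(S_{\leq j})\leq j+1$ if $X$ is non-separating, and $\gamma(S_{\leq j})\leq2[j/2]+2$ if $X$ is separating.
\item[(ii)] Let $j\geq g-s$. Then $\gamma(S_{\leq j})\leq2j+1-(g-s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In the non-separating case, zeros on different paths $\alpha_i$ give different non-real points. So each $v\in S_{\leq j}$ has no zero on one of $\alpha_1,\dots,\alpha_{j+1}$, and we apply Lemma \ref{path} and (\ref{BU}). In the separating case, fix $[j/2]+1\leq p$ of the handles. Each $v\in S_{\leq j}$ has at most one zero in one of them, and we apply Lemma \ref{handle}.

(ii) Take all the $n$ paths, or all the $n/2$ handles. Take also $j+1-n\geq0$ distinct non-real points away from them. A section with a zero on each path (or two zeros in each handle) which vanishes at all these points is not in $S_{\leq j}$. The sections not vanishing at a given complex point form a set of genus $\leq2$, by evaluation at that point. Hence $\gamma(S_{\leq j})\leq n+2(j+1-n)=2j+1-(g-s)$.
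\end{proof}

In (ii), each further non-real point raises the bound by $2$. Beyond a threshold, it raises the genus by at most $1$.

\begin{lem}\label{high}
If $j>\frac12(d+\delta)-s$, then $\gamma(S_j)\leq1$.
\end{lem}

\begin{proof}
Let $C_1,\dots,C_s$ be the components of $X(\RR)$, and let $m_i(v)$ be the number of zeros of $v$ on $C_i$. The functions $m_i$ are upper semicontinuous, and on $S_j$ their sum is the constant $d-2j$. So each $m_i$ is locally constant on $S_j$.

A divisor of $\Lambda$ meeting every component has at least $\delta+2\beta=2s-\delta>d-2j$ real points. Thus for $v\in S_j$ there is a least index $i(v)$ with $m_{i(v)}(v)=0$. The function $i(v)$ is even and locally constant on $S_j$. Fix points $x_i\in C_i$ and identify the real fibres of $\mathcal O(D)$ at these points with $\RR$. Then $v\mapsto v(x_{i(v)})$ is odd, continuous and nowhere zero on $S_j$.
\end{proof}

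We can now prove the general inequality.

\begin{thm}\label{main}
Let $\Lambda\subseteq|D|$ be a linear system of degree $d$ and dimension $r$, all of whose divisors have at most $k$ non-real points. Put $t=\max\{0,\frac12(d+\delta)-g\}$.
\begin{enumerate}
\item[(i)] If $k<g-s$, then $r\leq k$, unless $X$ is separating, $k$ is even and $r=k+1$.
\item[(ii)] If $k\geq g-s$, then $r\leq\min\{2k-(g-s),\ k+t\}$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $S=S_{\leq k}$ and $\gamma(S)=r+1$. Lemma \ref{low} gives (i) and the first bound in (ii). Put $j=g-s+t$. If $k\leq j$, the first bound implies the second. If $k>j$, Lemma \ref{high} applies to $S_{j+1},\dots,S_k$, because $j\geq\frac12(d+\delta)-s$. Therefore
\[ r+1\leq\gamma(S_{\leq j})+\sum_{i=j+1}^k\gamma(S_i)\leq2j+1-(g-s)+(k-j)=k+t+1.\qedhere \]
\end{proof}

For a special system, $t=0$ by (\ref{special}). Taking $k=\frac12(d-\nu(\Lambda))$, we obtain the alternative of Theorem A. The same alternative holds under the weaker hypothesis $d+\delta\leq2g$.

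\begin{cor}\label{parity}
Let $D$ be an effective special divisor violating {\rm (Clif 1)}. Then $s<g$ and $\beta(D)=0$. In particular $D$ satisfies {\rm (Clif 2)}.
\end{cor}

\begin{proof}
Since $\nu(|D|)\geq\delta$, Theorem A shows that $r=\dim|D|$ equals $\frac12(d-\delta)+1$, is odd, and is at most $g-s$. Suppose that $D$ has even degree on some component, and let $P$ be a point of it. Then $|D-P|$ contains a special system of dimension $r-1$, with degree $d-1$ and $\nu\geq\delta+1$. As $r-1$ is even, Theorem A gives $r-1\leq\frac12(d-\delta)-1$, a contradiction. So $\beta(D)=0$, and (Clif 2) is the classical inequality.
\end{proof}

We turn to optimality. The following coverings will serve again in Section 4. Double coverings as in (a), with $s$ even, occur in \cite{Mo2}.

\begin{lem}\label{covers}
Every separating topological type contains
\begin{enumerate}
\item[(a)] a double covering $\varphi:X\to Y$ with $\varphi^{-1}(Y(\RR))=X(\RR)$, where $Y$ has $s'=[(s+1)/2]$ real components and genus $s'-1$;
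\item[(b)] a double covering of a real curve of genus $p=\frac12(g+1-s)$;
\item[(c)] a triple covering of $\PP^1_\RR$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we describe a surface $\Sigma$ of genus $p$ with $s$ boundary circles, and we take its double.

(a) Let $Y$ be a curve of genus $s'-1$ with $s'$ real components. A closed half of $Y(\CC)$ is a sphere with $s'$ holes. Put $c=2s'-s\in\{0,1\}$. Let $\Sigma$ be the double covering of this half which is non-trivial over exactly $c$ boundary circles and is branched at $2p+2-c$ interior points. It has $2s'-c=s$ boundary circles. Filling the holes gives a double covering of the sphere with $2p+2$ branch points, so its genus is $p$.

(b) Let $Y$ be a curve of genus $p$ with real points. Let $\Sigma$ be $Y(\CC)$ slit open along $s$ disjoint closed arcs of $Y(\RR)$. At the end of a slit, the chart is the square root of a real local coordinate of $Y$.

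(c) Take the double covering of the closed upper hemisphere of $\PP^1(\CC)$ branched at $2p+2$ interior points. Its two boundary circles are copies of $\PP^1(\RR)$. Glue the lower hemisphere to one of them, and slit the result along $s-1$ disjoint closed arcs of the seam. This surface covers the upper hemisphere twice and the lower one once, so its double has degree $3$ over $\PP^1$.
\end{proof}

The next proposition completes the proof of Theorem A.

\begin{prop}\label{sharp}
Fix a topological type with $g\geq2$, and let $0\leq r\leq g-1$. Consider the special systems $\Lambda$ of dimension $r$ on the curves of this type. The minimum of $\frac12(\deg\Lambda-\nu(\Lambda))$ is $r-1$ if the type is separating, $r$ is odd and $r\leq g-s$. It is $r$ otherwise.
\end{prop}

\begin{proof}
The lower bound has been proved. Since we may pass to subsystems, it suffices to find special systems of dimension $\geq r$ whose divisors have at most the stated number of non-real points.

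A non-separating type is realized by $y^2=f(x)$, where $f$ is square-free of degree $2g+2$ with exactly $2s\leq2g$ real roots \cite[\S6]{GH}. On this curve we take $rg^1_2$, which has degree $2r$.

If $r>g-s$, take any curve of the type and $D=K-P_1-\dots-P_{g-1-r}$, with the $P_i$ on distinct real components. Then $\dim|D|\geq r$ and $d-\delta=2r$.

It remains to treat a separating type with $r\leq g-s=2p-1$. Put $m=[r/2]\leq p-1$, and take $\varphi:X\to Y$ as in Lemma \ref{covers}(a). Let $E$ be a divisor on $Y$ of degree $s'+2m$ with $\delta(E)=s'$. Then $\dim|E|\geq2m+1$, and each divisor of $|E|$ has at most $m$ non-real points. So $\varphi^*|E|$ has dimension $\geq2m+1\geq r$, and its divisors have at most $2m$ non-real points. It is special, because
\[ \deg\varphi^*E-g=(2s'-s)+1+4m-2p\leq2m<\dim|\varphi^*E|.\qedhere \]
\end{proof}

In large degree, Theorem \ref{main}(ii) is optimal on every curve and in every divisor class.

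\begin{prop}
Let $D$ be a divisor with $d+\delta\geq2g$, and let $\max\{0,g-s\}\leq k\leq\frac12(d-\delta)$. Then some $\Lambda\subseteq|D|$ gives equality in Theorem \ref{main}(ii).
\end{prop}

\begin{proof}
Put $j=\frac12(d-\delta)-k$. Let $B$ be the sum of $\min\{j,\beta\}$ real points on distinct components where $D$ is even, and of $\max\{0,j-\beta\}$ doubled real points. Then $\deg(D-B)-\delta(D-B)=2k$, so the divisors of $\Lambda=B+|D-B|$ have at most $k$ non-real points. By Riemann--Roch,
\[ \dim\Lambda\geq d-g-\max\{j,2j-\beta\}=\min\{k+t,\ 2k-(g-s)\}.\qedhere \]
\end{proof}

\begin{exem}\label{sturm}
Equality in Theorem A need not come from parities or from base points. On $\PP^1_\RR$, with coordinate $x=\tan(\theta/2)$, consider the span of $\cos j\theta$ and $\sin j\theta$ for $N\leq j\leq N+m$, where $N\geq1$. It defines a base point free system of degree $2N+2m$ and dimension $2m+1$. By the Sturm--Hurwitz theorem, each of these trigonometric polynomials has at least $2N$ zeros on the circle. Pull the system back to a curve $y^2=f(x)$ of genus $g>2N+2m$, with $f$ positive on $\RR$. We get a special system with $d=4N+4m$, $r=2m+1$, $\delta=0$ and $\nu\geq4N$. By Theorem A, $\nu=4N$ and $r=\frac12(d-\nu)+1$.
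\end{exem}

\section{Hyperplane sections of special real curves}

Monnier \cite[\S3]{Mo1} showed that a special curve in $\PP^r_\RR$ has at least $r+s-g+1$ ovals or at least that many pseudo-lines. For $r>g-s$ we find that many ovals in a single affine chart.

\begin{prop}
Let $X\subseteq\PP^r_\RR$ be a non-degenerate smooth curve of degree $d$ whose hyperplane sections are special.
\begin{enumerate}
\item[(i)] Some real hyperplane meets $X(\RR)$ in at most $d-2r+2$ points. The bound improves to $d-2r$ if $X$ is non-separating, or $r$ is even, or $r>g-s$.
\item[(ii)] If $r>g-s$, some real hyperplane is disjoint from at least $r+s-g+1$ components of $X(\RR)$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (i) is Theorem A for the system of hyperplane sections. For (ii), take a hyperplane section with at least $r$ non-real points and complete it to an effective canonical divisor. The latter has at most $2g-2-2r$ real points, and an even number on each component. So it meets at most $g-1-r$ components.
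\end{proof}

\section{Clifford inequalities and the topological type}

For a non-separating type, Theorem B follows from Clifford's inequality and from the hyperelliptic curves used in Proposition \ref{sharp}. From now on $X$ is separating, $g\geq2$ and $p=\frac12(g+1-s)$.

\subsection{Upper bounds for separating curves}

\begin{lem}\label{invol}
Let $\varphi:X\to Y$ be a real morphism of degree $2$ onto a smooth curve of genus $g'$, and let $E$ be a divisor on $Y$. Then
\[ g'\geq\Big[\frac{s-1}2\Big]\qquad\text{or}\qquad g'\geq p+\tfrac12\delta(\varphi^*E). \]
\end{lem}

\begin{proof}
The covering involution $\iota$ is real, so it preserves or exchanges $X^+$ and $X^-$.

If it preserves them, $\varphi(X^+)$ is disjoint from its conjugate $\varphi(X^-)$. Hence $Y(\RR)=X(\RR)/\iota$, which has at least $s/2$ components. Harnack's inequality gives $g'+1\geq s/2$, which is the first bound.

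If it exchanges them, all its fixed points are real. Let $a$ be the number of pairs of components of $X(\RR)$ exchanged by $\iota$. On each of the other $s-2a$ components, $\iota$ sends the boundary orientation of $X^+$ to that of $X^-$, which is the opposite one. So $\iota$ has exactly two fixed points on such a component. Moreover $\varphi^*E$ has even degree there, since it is $\iota$-invariant and has even multiplicity at fixed points. Thus $\delta(\varphi^*E)\leq2a$. The Riemann--Hurwitz formula $2g-2=4g'-4+2(s-2a)$ gives $g'=p+a$.
\end{proof}

\begin{thm}\label{sep}
Let $D$ be an effective divisor of degree $d\leq g-1$ on a separating curve, and let $r=\dim|D|$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $r\leq d/3$, or $d=g-1$ and $r=g/3$;
\item[(ii)] $r\leq[d/2]-[(s-1)/2]$;
\item[(iii)] $r\leq\frac12(d-\delta(D))-p$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume $3r>d$. Let $|D_0|$ be the moving part of $|D|$, of degree $d_0\leq d$. Let $Y$ be the normalization of the image of $X$ in $\PP^r_\RR$, and let $\mu$ be the degree of $\varphi:X\to Y$. Then $D_0\sim\varphi^*E$ with $\deg E=d_0/\mu$ and $\dim|E|=r$. Since $r\leq d_0/\mu$, we have $\mu\leq2$.

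If $\mu=1$, then $r\geq2$, and Castelnuovo's bound \cite[p.~116]{ACGH} reads
\[ g\leq\sum_{j\geq1}\max\{0,\ d_0-1-j(r-1)\}. \]
Here $d_0\leq3r-1$, and $d_0\geq2r$ by Clifford's inequality. For $d_0\leq3r-2$ the sum equals $2d_0-3r+1<d_0$, contradicting $d_0\leq g-1$. For $d_0=3r-1$ it equals $3r$. Hence $d_0=d=g-1$ and $g=3r$, which is case (i).

If $\mu=2$, then $E$ is non-special, for otherwise $r\leq d_0/4$. So $r=\frac12d_0-g'$, where $g'$ is the genus of $Y$. Since $d_0-\delta(D_0)\leq d-\delta(D)$, Lemma \ref{invol} gives (ii) or (iii).
\end{proof}

This proves the upper bound in Theorem B.

\subsection{Curves attaining the bounds}

The last ingredient is a family of Castelnuovo curves with a prescribed number of real components. We use the classical method of small perturbations, together with Fiedler's observation (see \cite{Ro}) that a smoothing compatible with orientations gives a separating curve. Curves of bidegree $(s,4)$ on a hyperboloid appear in a related role in \cite{Mo3}.

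\begin{prop}\label{castel}
Let $r\geq2$, $r+1\leq s\leq2r+1$ and $s\equiv r+1\pmod2$. There is a separating curve of genus $3r$, with $s$ real components, carrying a real linear system of degree $3r-1$ and dimension $r$.
\end{prop}

\begin{proof}
If $r$ is odd, put $e=0$ and $Z=\PP^1\times\PP^1$. If $r$ is even, put $e=1$ and let $Z$ be the projective $(x,y)$-plane blown up at the common point of the vertical lines. Let $F$ be the class of the verticals $x=\text{const}$, and $B$ that of the line $y=0$. Both are base point free, and $F^2=0$, $B\cdot F=1$, $B^2=e$.

Put $q=r+1-2e$. Let $X_0$ be the union of $q$ real verticals $x=x_i$, with $x_1<\dots<x_q$ close to $0$, and of four real lines
\[ \ell_j:\ y=j+b_jx\qquad(j=1,\dots,4). \]
For $e=0$ we take $b_j=0$. For $e=1$ the $b_j$ will be chosen below, with the lines in general position. The curve $X_0$ is connected and has $q+4$ rational components and $4q+6e$ nodes, all real. Its arithmetic genus is $3q+6e-3=3r$. Orient $\ell_1,\ell_3$ towards increasing $x$, orient $\ell_2,\ell_4$ towards decreasing $x$, and orient the verticals arbitrarily.

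\medskip\noindent{\sc Step 1}: Smoothing.

Given a node, replace the two components through it by general real members of their classes. The new curve contains all the other nodes, but not the given one. So we can perturb the equation of $X_0$ with an arbitrary sign at each node. Choose the signs so that each node becomes $uw=-\eta$ with $\eta>0$, where $u,w$ are real local coordinates increasing along the two oriented branches. We obtain a smooth connected curve $X\in|4B+qF|$ of genus $3r$.

The orientation of each component of $X_0$ selects one of its two complex halves. On $uw=-\eta$ we have $\operatorname{Im}u>0$ if and only if $\operatorname{Im}w>0$. So the selected halves are glued only to each other, and $X$ is separating. The components of $X(\RR)$ correspond to the circuits obtained by following the orientations in $X_0(\RR)$ and changing line at every node.

Put $m=\frac12(r-1-e)$. The sections of $B+mF$ are the polynomials $f_1(x)y+f_0(x)$ with $\deg f_1\leq m$ and $\deg f_0\leq m+e$. They form a space of dimension $r+1$, which restricts injectively to $X$ because $X\cdot F=4>1$. The resulting system has degree $4e+q+4m=3r-1$.

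\medskip\noindent{\sc Step 2}: Circuits between two verticals.

A circuit which reaches a vertical along $\ell_j$ leaves it along $\ell_{j\pm1}$ (indices modulo $4$), and so returns to the side it came from. An upward vertical thus pairs the four lines as $\{1,2\},\{3,4\}$ on its left and as $\{2,3\},\{4,1\}$ on its right. For a downward vertical the two pairings are exchanged. Consider a strip between consecutive verticals in which the $\ell_j$ do not cross. It contains one circuit if the two verticals have the same orientation, and two circuits otherwise.

If $e=0$, all $q$ strips of the torus $Z(\RR)$ are of this kind. So $X(\RR)$ has $q+c$ components, where $c$ is the number of changes of orientation in the cyclic sequence of verticals. Any even $c$ between $0$ and $q=r+1$ is possible. This settles the case of odd $r$.

\medskip\noindent{\sc Step 3}: The case $e=1$.

Orient the first and last verticals upwards. The $q-1$ inner strips contain $q-1+c$ circuits, where $c$ is any even number between $0$ and $q-1=r-2$. The remaining strip contains the same number $s_0$ of circuits as the arrangement formed by $\ell_1,\dots,\ell_4$ and a single upward vertical $\ell_5$. So $X(\RR)$ has $s_0+r-2+c$ components, and it suffices to realize $s_0=3$ and $s_0=5$.

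Take general slopes with $b_1,b_3>0>b_2,b_4$. Then $y$ increases along all five lines. Let $O$ be the point at infinity of the $x$-axis. The smoothed arrangement lies in the M\"obius band $\PP^2(\RR)\setminus\{O\}$, and the projection from $O$ makes it a five-sheeted covering of $\PP^1(\RR)$. The monodromy reverses the order of the five sheets, so $s_0=3$.

Now take $b_j=j^2$, so that $\ell_i$ and $\ell_j$ meet at $x=-1/(i+j)$. The oriented lines $\ell_1,\dots,\ell_5$ meet the other lines in the respective cyclic orders
\[ (2,3,4,5),\quad(5,4,3,1),\quad(1,2,4,5),\quad(5,3,2,1),\quad(1,2,3,4). \]
Listing the lines that a circuit follows, we find that the $20$ edges form the circuits
\[ (1,3,2),\quad(2,3,4),\quad(3,5,4),\quad(1,5,2,4),\quad(1,4,5,1,2,5,3). \]
Hence $s_0=5$.
\end{proof}

\begin{proof}[End of the proof of Theorem B]
By Lemma \ref{covers}(a) and (b), the type contains a double covering of a curve of genus $h$ with real points. Pull back an effective divisor of degree $[d/2]$, and add a real point if $d$ is odd. Riemann--Roch gives $R\geq[d/2]-h$. In the same way, Lemma \ref{covers}(c) gives $R\geq[d/3]$.

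It remains to show that $R\geq r$ when $g=3r$, $d=3r-1$ and $[d/2]-h<r$. The last inequality means $h\geq r/2$, which implies $r+1\leq s\leq2r+1$. It also forces $r\geq2$, since $h=0$ in genus $3$. Finally $s\equiv g+1\equiv r+1\pmod2$, so Proposition \ref{castel} applies.
\end{proof}

\begin{rema}
Theorem A is optimal when the type and $r$ are given, and Theorem B when the type and $d$ are given. For separating curves we have not determined the largest dimension of a special system when the type, $d$ and $\delta$ (or $\nu$) are all prescribed.
\end{rema}

\end{document}
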